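\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{{\bf Global attractors of dark energy interacting with dark matter and unparticle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global dynamics of dark energy exchanging energy with dark matter and unparticle in flat FRW cosmology, for general scale-free couplings and arbitrary constant equations of state. The late-time behavior is governed by one explicit function $\mathcal D$ of the couplings. If $\mathcal D$ is non-negative and not identically zero, every solution converges to a single scaling solution. The condition $\mathcal D\geq0$ is necessary and sufficient for limit cycles to stay absent when further linear and quadratic couplings are added, and it holds for every quadratic coupling that keeps the densities positive. In a quadratic model with isolated critical points, two transient eras force a single global attractor, apart from one explicit periodic family. We also obtain the global attractors of the four models of Chen and Jing for every coupling strength, and correct the stability analysis of three of them.
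\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{obs} is usually attributed to dark energy (DE). Its present density is close to that of dark matter (DM), although the two dilute at very different rates. An exchange of energy can ease this coincidence problem by driving the Universe to a scaling solution, on which the ratio of the densities is constant \cite{int}. Such an explanation is convincing only if the scaling solution is reached without special initial conditions.

The dark sector may contain a third component. One candidate is the unparticle of Georgi \cite{georgi}, whose thermal equation of state (EoS) is $\omega_u=1/(2d_u+1)$, with $d_u$ the scaling dimension \cite{thermal}. Chen and Jing \cite{CJ} coupled it to DE and DM in four different ways and found accelerated attractors by linearizing around the critical points. Later work considered other linear couplings \cite{CLP}, loop quantum corrections \cite{JMR} and transversal interactions \cite{CR}. Linearization cannot exclude limit cycles or trajectories that wander forever between different eras, and the global results known to us concern special couplings. Nunes, Mimoso and Charters \cite{NMC} classified a single power-law transfer between two of three fluids. Perez {\it et al.} \cite{jungle} found periodic solutions for pairwise product couplings. Eight two-fluid kernels have recently been solved in closed form \cite{WAD}.

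The closest general results come from other fields. Bimolecular mass-action networks of rank two have no limit cycles, as shown by P\'ota for two and three species and by Boros and Hofbauer in general, whereas trimolecular ones can have them \cite{BH1}. The Dulac weight $1/(xyz)$ used below is standard in that subject and in population dynamics \cite{HS}. It is also known that, under a strict Bendixson condition, a limit set inside the domain of that condition is a single point \cite{MM}. This does not settle the cosmological problem, because the weight diverges on the boundary of the phase space, where the DE, DM and unparticle eras lie.

In this paper we let all three components interact through general couplings. We prove a convergence theorem that includes the boundary, together with a converse showing that its hypothesis is sharp (Theorem 1). We then give a test for a global attractor (Theorem 2) and prove that, for quadratic couplings, two transient eras make the test succeed automatically (Theorem 3). For product couplings the outcome is decided by three signs (Theorem 4).

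Section II sets up the autonomous system. Section III contains the theorems and their application to the models of Ref.~\cite{CJ}, and Sec.~IV discusses their scope.

\section{Dark energy model with general couplings to dark matter and unparticle}

We label DE, DM and unparticle by $i=1,2,3$, with constant EoS $(\omega_1,\omega_2,\omega_3)=(\omega_x,0,\omega_u)$. Theorems 1--4 hold for any three constants $\omega_i$. An expanding flat FRW universe obeys
\begin{eqnarray}
H^2=\frac{\kappa}{3}\rho,\qquad \dot\rho_i+3H(1+\omega_i)\rho_i=\Gamma_i,\qquad \sum_i\Gamma_i=0,
\end{eqnarray}
where $\rho=\sum_i\rho_i$ and $\kappa=8\pi G$. The fractions $x_i=\rho_i/\rho$, also written ${\bf x}=(x,y,z)$, lie in the triangle $T=\{x_i\geq0,\ x+y+z=1\}$. We denote its interior by $T^\circ$ and its vertices by $V_x,V_m,V_u$. A coupling that introduces no new scale has the form
\begin{eqnarray}
\Gamma_i=3H\rho\,q_i({\bf x}),\qquad \sum_iq_i=0.\label{Gam}
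\end{eqnarray}
With a prime for the derivative with respect to $\tau=3\ln a$, we have $\rho_i'=-(1+\omega_i)\rho_i+\rho q_i$, and hence
\begin{eqnarray}
x_i'=f_i({\bf x})\equiv q_i+x_i(\omega_{tot}-\omega_i),\qquad \omega_{tot}=\sum_j\omega_jx_j.\label{sys}
\end{eqnarray}
The critical points of this planar system are the scaling solutions. We write $\Xi$ for its $2\times2$ Jacobian matrix.

We call the coupling {\it admissible} if it has the following two properties.

(A1) Each $q_i$ is continuous on $T$ and is a finite sum of terms $x^{e_1}y^{e_2}z^{e_3}h({\bf x})$. The exponents are real, and $h$ is real analytic near every point of $T$ except possibly the vertices.

(A2) There is a constant $\Lambda$ such that $q_i\geq-\Lambda x_i$ on $T$.

By (A2), a solution starting in $T^\circ$ remains there for all $\tau>0$. We call an admissible coupling {\it regular} if it is analytic near all of $T$, and {\it quadratic} if it is a polynomial of degree at most two. For couplings that are smooth on $T$, (A2) only says that $q_i\geq0$ where $x_i=0$, which is necessary if no density is to become negative.

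The central quantity is
\begin{eqnarray}
\mathcal D=-xyz\;{\rm div}\frac{q}{xyz}=\sum_i\frac{q_i}{x_i}-{\rm div}\,q,\label{D}
\end{eqnarray}
where the divergence is taken in the plane of $T$. If $q$ is extended off that plane with $\sum_iq_i\equiv0$, then ${\rm div}\,q=\sum_i\partial q_i/\partial x_i$. The function $\mathcal D$ is linear in $q$ and analytic in $T^\circ$. We evaluate it for three classes of couplings.

{\it Pairwise couplings.} If
\begin{eqnarray}
q_i=x_i\sum_jc_{ij}x_j,\qquad c_{ij}=-c_{ji},\label{pair}
\end{eqnarray}
then $\mathcal D=0$. The gravitational term in Eq.~(\ref{sys}) has this form, with $c_{ij}=\omega_j-\omega_i$. We may therefore replace $q$ by $f$ in Eq.~(\ref{D}), whatever the EoS.

{\it Quadratic couplings.} These have twelve parameters and comprise all admissible combinations of $H\rho_j$ and $\kappa H^{-1}\rho_j\rho_k$. Using $x+y+z=1$ we make them homogeneous and write $q_i=-\sigma_ix_i^2+x_il_i+g_i$, where the linear form $l_i$ and the quadratic form $g_i$ do not contain $x_i$. Condition (A2) means $g_i\geq0$ on $T$. Evaluating $\sum_jq_j=0$ at the $i$th vertex shows that $\sigma_i$ is the value of $\sum_{j\neq i}g_j$ there, so $\sigma_i\geq0$. Thus
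\begin{eqnarray}
\mathcal D=\sum_i\Big(\sigma_ix_i+\frac{g_i}{x_i}\Big)\geq0,\label{Dq}
\end{eqnarray}
and $\mathcal D\equiv0$ only for the couplings (\ref{pair}). This class is larger than the mass-action class, since forms such as $g_3=(x-y)^2$ are allowed.

{\it Power laws.} Consider an admissible transfer from component $i$ to component $j$, with $q_j=-q_i=R=x_i^\alpha x_j^\beta h(x_k)$. Here $k$ is the third index, $h>0$ and $\alpha\geq1$. Then
\begin{eqnarray}
\mathcal D=R\Big(\frac{\alpha-1}{x_i}+\frac{1-\beta}{x_j}\Big).\label{Dp}
\end{eqnarray}
This is non-negative throughout $T^\circ$ exactly when $\beta\leq1$, that is, when the rate is at most linear in the receiving density. Any sum of such transfers also has $\mathcal D\geq0$. The choice $h\propto1/(1-x_k)$ gives kernels such as $H\rho_i\rho_j/(\rho_i+\rho_j)$ and $H\rho_i^2/(\rho_i+\rho_j)$.

\section{Analysis of global stability in the phase space}

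We use standard Poincar\'e--Bendixson and index theory \cite{perko}. From now on, a solution means a solution of Eq.~(\ref{sys}) in $T^\circ$. Its limit may lie on the boundary.

\subsection{General interacting models}

\noindent{\bf Theorem 1.} {\it Let $q$ be admissible.

(a) If $\mathcal D\geq0$ and $\mathcal D\not\equiv0$, every solution converges to a critical point as $\tau\to\infty$.

(b) If $\mathcal D\equiv0$, every solution converges to a critical point or is periodic, and no periodic orbit is isolated.

(c) If $\mathcal D(P)<0$ at some $P\in T^\circ$, there is an admissible quadratic coupling $\tilde q$ such that the model $q+\tilde q$ has a limit cycle, and all its solutions other than $P$ approach periodic orbits.

Consequently, $\mathcal D\geq0$ if and only if $q+\tilde q$ has no limit cycle in $T^\circ$ for any admissible quadratic $\tilde q$.}

\medskip
\noindent{\it Proof of (a) and (b).} Let $dm=dx\,dy/(xyz)$. For a compact region $K\subset T^\circ$ with piecewise smooth boundary, the divergence theorem gives
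\begin{eqnarray}
\text{inward flux of }\frac{f}{xyz}\text{ through }\partial K=\int_K\mathcal D\,dm.\label{flux}
\end{eqnarray}
Likewise, the $m$-area of a region carried by the flow decreases at the rate $\int\mathcal D\,dm$. In case (a) this integral is positive over every nonempty open set, because $\mathcal D$ is analytic. The inside of an invariant Jordan curve is invariant and has constant area. Hence:

\smallskip
$(*)$ In case (a), no Jordan curve in $T^\circ$ is a union of complete orbits, critical points included.
\smallskip

If the forward limit set $\mathcal L\subset T$ of a solution $\gamma$ is a single point, that point is critical by the continuity of $f$. Periodic orbits are excluded in case (a) by $(*)$. It remains to derive a contradiction when $\gamma$ is not periodic and $\mathcal L$ contains two points.

{\it Step 1: $\gamma$ stays away from the boundary.} Choose a straight line that strictly separates the two points and avoids the vertices. Then $\gamma$ meets the line infinitely often, at distinct points, and at isolated times because $\gamma$ is analytic. The normal component of $f$ on the chord in $T^\circ$ is analytic. It is not identically zero, since an invariant chord could not be crossed.

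Near an end of the chord, let $s$ be the fraction that vanishes there. By (A1) the normal component is a finite sum $\sum_ks^{\lambda_k}h_k(s)$ with $h_k$ analytic at $0$. After grouping the exponents that differ by integers, this sum has a nonzero leading term $cs^\lambda$. Its zeros therefore cannot accumulate at the ends, and they are finite in number.

These zeros cut the chord into finitely many open segments transverse to $f$. One of them is met at least twice, say at consecutive points $Q_1\neq Q_2$. The arc of $\gamma$ from $Q_1$ to $Q_2$ and the segment $[Q_1,Q_2]$ bound a compact region $K\subset T^\circ$. The flux through the arc is zero and the flux through the segment is not. In case (b) this contradicts Eq.~(\ref{flux}). The same argument shows that a solution starting near a periodic orbit closes up at its first return to a transversal, which completes (b).

In case (a), Eq.~(\ref{flux}) says that the flux through the segment is inward. Thus $K$ is forward invariant and $\mathcal L\subset K$. Note that $\partial K$ contains no critical point.

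{\it Step 2: $\mathcal L$ consists of critical points.} Suppose that $Q\in\mathcal L$ and $f(Q)\neq0$. Take a short transversal segment $S\subset T^\circ$ centered at $Q$. The successive intersections $S_n$ of $\gamma$ with $S$ tend to $Q$ strictly monotonically. As in Step 1, the points $S_n$ and $S_{n+1}$ define a forward invariant region $K_n$, which must contain $Q$. The half of $S$ that starts at $Q$ and points away from the $S_n$ does not meet $\partial K_n$, so it lies in $K_n$. The open flow box $B$ swept out by this half in a short time then lies in every $K_n$. By Eq.~(\ref{flux}),
\begin{eqnarray}
0<\int_B\mathcal D\,dm\leq\int_{K_n}\mathcal D\,dm\leq{\rm const}\cdot|S_{n+1}-S_n|\longrightarrow0,
\end{eqnarray}
a contradiction.

{\it Step 3: $\mathcal L$ cannot be a continuum of critical points.} The critical points in $K$ form a compact subset $Z$ of the interior of $K$. It is the zero set there of the nonzero analytic function $f_1^2+f_2^2$. Such a set is a finite graph with an even number of half-branches at each point \cite{sullivan}. Since $\mathcal L\subset Z$ is connected and has two points, the graph has an edge. A finite graph with an edge and with all degrees even contains a cycle. This is a Jordan curve of critical points, contrary to $(*)$. Hence (a) holds.

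\medskip
\noindent{\it Proof of (c).} Write $P=(p_1,p_2,p_3)$ and $u_i=f_i(P)/p_i$, so that $\sum_ip_iu_i=0$. We take
\begin{eqnarray}
&&\tilde q=r+\epsilon(P-{\bf x})+kv,\qquad r_i=x_i\sum_j(u_j-u_i)x_j,\nonumber\\
&&v=\big(x(p_3y-p_2z),\;y(p_1z-p_3x),\;z(p_2x-p_1y)\big),
\end{eqnarray}
with $0<2\epsilon<-\mathcal D(P)$ and $k$ large. Both $r$ and $v$ have the form (\ref{pair}), so $\tilde q$ is admissible and quadratic. The field $F=f+\tilde q$ vanishes at $P$. By Eq.~(\ref{D}), the trace of its Jacobian there is $-\mathcal D(P)-2\epsilon>0$, for every $k$.

The function $E=\sum_ip_i\ln x_i$ is conserved by $v$. Along $F$, condition (A2) therefore gives
\begin{eqnarray}
E'\geq\epsilon\sum_i\frac{p_i^2}{x_i}-\Lambda_1,
\end{eqnarray}
with $\Lambda_1$ independent of $k$. So there is $E_0<E(P)$, independent of $k$, such that $E'\geq1$ wherever $E\leq E_0$. Every solution enters the compact set $W=\{E\geq E_0\}\subset T^\circ$ and stays there.

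On $W$ we have $F/k\to v$ in the $C^1$ norm as $k\to\infty$. The only zero of $v$ in $W$ is $P$, where its Jacobian determinant is $p_1p_2p_3>0$. For large $k$, the point $P$ is thus the only zero of $F$ in $W$. It has positive trace and determinant, so it is a repeller. By the Poincar\'e--Bendixson theorem, every other solution approaches a periodic orbit. A solution starting outside $W$ is not itself periodic, so the return map of the orbit it approaches is not the identity. That map is analytic, and the orbit is therefore isolated.

The final assertion follows from (a)--(c), since adding $\tilde q$ cannot decrease $\mathcal D$, by Eq.~(\ref{Dq}). \hfill$\square$

\subsection{Regular interacting models}

We next ask which critical points can be limits. Let $q$ be regular, let $P$ be a critical point on the boundary, and let $\xi$ denote the one or two fractions that vanish at $P$. Near $P$, each of these fractions obeys
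\begin{eqnarray}
x_i'=f_i|_{x_i=0}+x_ih_i({\bf x})\geq x_ih_i({\bf x}),\label{ineq}
\end{eqnarray}
with $h_i$ smooth. At a vertex we use $\xi$ as coordinates. Then $\xi'=G\xi+O(|\xi|^2)$, where $G=\Xi$ has non-negative off-diagonal entries. At any other boundary point, $f_i|_{x_i=0}$ has a minimum along the edge at $P$. The matrix $\Xi$ is then triangular, and we let $G$ be its entry $h_i(P)$.

In both cases the largest eigenvalue $\mu$ of $G$ is real, and it has a left eigenvector $\ell\geq0$. It is the growth rate of the missing components. We call $P$ a {\it transient era} if $\mu>0$. All other critical points, including the interior ones, are called {\it saturated}, following Refs.~\cite{HS,hof}.

\medskip
\noindent{\bf Theorem 2.} {\it Let $q$ be regular with $\mathcal D\geq0$, and suppose that there is no periodic orbit, which is automatic if $\mathcal D\not\equiv0$. Then every solution converges to a saturated point. In particular, if there is only one saturated point $C$, it attracts all of $T^\circ$. If $\mu\neq0$ at every boundary critical point, this condition is also necessary. If $\mathcal D\not\equiv0$, an interior point that attracts all of $T^\circ$ is asymptotically stable.}

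\medskip
\noindent{\it Proof.} Every solution converges, by Theorem 1. Let $\mu>0$ at $P$. If $G$ is a number or a triangular matrix, then $\mu=h_i(P)$ for some $i$, and Eq.~(\ref{ineq}) gives $x_i'\geq\mu x_i/2$ near $P$. Otherwise both entries of $\ell$ are positive, and $(\ell\cdot\xi)'\geq\mu\,\ell\cdot\xi/2$ near $P$. In either case no solution converges to $P$.

Now let $\mu<0$. Either $P$ is a sink, or it lies on an edge and the eigenvalue along that edge is non-negative. In the latter case its stable manifold is transverse to the edge. In both cases some solution converges to $P$. Since an interior critical point is itself a solution, necessity follows.

Finally, suppose that $C\in T^\circ$ attracts all solutions but is unstable. Then solutions starting arbitrarily close to $C$ leave some small closed disc around $C$. A limit of their first exit points has its whole backward orbit in the disc. If that orbit tends to $C$ in the past, it is homoclinic. If not, its backward limit set contains a homoclinic orbit by the Poincar\'e--Bendixson theorem. Both contradict $(*)$. \hfill$\square$

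\medskip
We also need the following version of Hofbauer's index theorem \cite{hof}.

\medskip
\noindent{\bf Lemma.} {\it If $q$ is regular and $\det\Xi\neq0$ at all critical points in $T$, then the sum of ${\rm sgn}\det\Xi$ over the saturated points is $1$.}

\medskip
\noindent{\it Proof.} Add $\epsilon(1-3x_i)$ to $f_i$, with $\epsilon>0$ small. The new field points strictly inward on $\partial T$, so the indices of its zeros in $T$ add up to $1$. These zeros lie near the original critical points, each of which continues to exactly one zero in the plane, with the same index. Interior points stay inside. A boundary point moves to $\xi=-\epsilon G^{-1}{\bf 1}+O(\epsilon^2)$, where ${\bf 1}$ has unit entries. If $\mu<0$, then $-G^{-1}=\int_0^\infty e^{Gs}ds$ is non-negative with positive diagonal, and the point moves into $T^\circ$. If $\mu>0$, then $\ell\cdot\xi<0$ and it leaves $T$. \hfill$\square$

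\subsection{Quadratic interacting models}

A realistic history passes through a radiation-like era and a matter era. For quadratic couplings, the existence of these eras already makes the future independent of the initial data. No hyperbolicity needs to be assumed.

\medskip
\noindent{\bf Theorem 3.} {\it Let $q$ be an admissible quadratic coupling with finitely many critical points in $T$, at least two of which are transient eras. Then one of the following holds.

(i) A single critical point attracts all of $T^\circ$.

(ii) The coupling has the pairwise form (\ref{pair}), there is an interior critical point, and all other solutions are periodic.

If the two eras are $V_m$ and $V_u$, and $q_2,q_3>0$ at $V_x$, then (i) holds with an asymptotically stable attractor at which all three components coexist.}

\medskip
\noindent{\it Proof.} We first show that at most one point is saturated. Suppose that $P_1,P_2$ are transient eras and that $P_3\neq P_4$ are saturated. No three of them are collinear, since $f$ would otherwise vanish on a segment of $T$. Let $L_{jk}=0$ be the line through $P_j$ and $P_k$. The quadratic polynomials vanishing at the four points are spanned by $L_{12}L_{34}$ and $L_{13}L_{24}$. These two have exactly the four points as common zeros, with independent gradients at each.

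The components $f_1,f_2$ belong to this span, and we claim that they are independent. Otherwise $f=h({\bf x})w$ for a constant vector $w\neq0$ with $\sum_iw_i=0$. Having finitely many zeros, $h$ has a fixed sign on $T$, say $h\geq0$, and is positive somewhere on each edge. Then (A2) forces all $w_i\geq0$, which is impossible. So the four points are the only critical points, and $\det\Xi\neq0$ at each. By the Lemma the number of saturated points is odd, whereas it equals two. This contradiction proves the first claim.

If there is no periodic orbit, Theorem 2 gives (i). If there is one, then $\mathcal D\equiv0$, so $f_i=x_i\sum_j\hat c_{ij}x_j$ with $\hat c$ antisymmetric. The orbit surrounds a critical point $C$, which is the only interior one and satisfies $\hat cC=0$. Hence $\sum_iC_i\ln x_i$ is conserved. Its level sets other than $\{C\}$ are closed convex curves free of critical points, which gives (ii).

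Under the last hypothesis, the homogeneous form of $f$ has no $y^2$ or $z^2$ terms. On the edge $z=0$ we have $f_3=x(c_1x+c_2y)$ with $c_1>0$, and $c_2\geq0$ by (A2). So $V_m$ is the only critical point on that edge. Similarly, $V_u$ is the only one on $y=0$. On $x=0$, the field is $yz$ times a constant vector, which is nonzero by finiteness. Thus no boundary point is saturated. Also $\sigma_1>0$ in Eq.~(\ref{Dq}), and Theorem 2 finishes the proof. \hfill$\square$

\medskip
One transient era is not enough, as model IV below shows.

\subsection{Product interacting models}

Suppose that the $\Gamma_i$ are arbitrary admissible combinations of the products $\kappa H^{-1}\rho_j\rho_k$ with $j\neq k$. Then $f=yzA_1+zxA_2+xyA_3$ for constant vectors $A_i$, and all three vertices are critical. Let $\delta_i$ be the value of $\det\Xi$ at the $i$th vertex.

\medskip
\noindent{\bf Theorem 4.} {\it Let $\delta_1\delta_2\delta_3\neq0$. An interior critical point exists exactly when the $\delta_i$ have the same sign, and it is $C\propto(1/\delta_1,1/\delta_2,1/\delta_3)$.

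(i) If all $\delta_i<0$, then $C$ attracts all of $T^\circ$, unless $q$ is pairwise, in which case all other solutions are periodic.

(ii) If the signs differ, one vertex attracts all of $T^\circ$.

(iii) If all $\delta_i>0$, then $C$ is a saddle and exactly two vertices are sinks. Every solution off the stable manifold of $C$ converges to one of them.}

\medskip
\noindent{\it Proof.} Normalize the area form by $(V_m-V_x)\wedge(V_u-V_x)=1$. At $V_x$ the matrix $\Xi$ sends these two vectors to $A_3$ and $A_2$. Thus $\delta_1=A_3\wedge A_2$, and cyclically. It follows that $\sum_i\delta_iA_i=0$, and this is the only linear relation among the $A_i$ as soon as one $\delta_i$ is nonzero. No $A_i$ vanishes, so the open edges contain no critical points. In the interior $f=xyz\sum_iA_i/x_i$, which gives the formula for $C$. Differentiating this expression at $C$, we find
\begin{eqnarray}
\Xi\,d{\bf x}=-xyz\sum_i\frac{A_i\,dx_i}{x_i^2},\qquad \det\Xi=-\sum_i\delta_iC_i^2.
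\end{eqnarray}
A vertex with $\delta_i<0$ is a transient era, so (i) follows from Theorem 3. In cases (ii) and (iii) there is no interior point of index $+1$, and hence no periodic orbit. A saturated vertex is a sink and has index $+1$. The Lemma gives one such vertex in (ii) and two in (iii), and Theorem 2 applies. \hfill$\square$

\subsection{Interacting models I--IV}

Let $\omega_x<0<\omega_u$, $b>0$ and $\Delta=\omega_u-\omega_x$. With $b$ normalized as in the autonomous equations of Ref.~\cite{CJ}, the four couplings are
\begin{eqnarray}
&&q^{\rm I}=bx\,(-2,1,1),\qquad\quad q^{\rm II}=b\,(-x,\,x-y,\,y),\nonumber\\
&&q^{\rm III}=bxz\,(-2,1,1),\qquad q^{\rm IV}=bz\,(-x,\,x-y,\,y).
\end{eqnarray}
They are admissible, quadratic and not pairwise, so Theorem 2 applies to each.

{\it Model I.} A critical point with $x>0$ has $\omega_{tot}=\omega_x+2b$, $y=-bx/(\omega_x+2b)$ and $z=bx/(\Delta-2b)$. This point $C_1$ exists exactly when $b<-\omega_x/2$. The other critical points are $V_u$, with $\mu\geq\omega_u$, and $V_m$, with $\mu=\max(-\omega_x-2b,-\omega_u)$.

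{\it Model II.} A critical point with $x>0$ has $\omega_{tot}=\omega_x+b$, $y=-bx/\omega_x$ and $z=by/(\Delta-b)$. This point $C_2$ exists exactly when $b<\Delta$. The other critical points are $V_u$, with $\mu=\Delta-b$, and, for $b<\omega_u$, the point $(0,1-b/\omega_u,b/\omega_u)$, with $\mu=-\omega_x>0$.

{\it Model III.} The eigenvalues at $V_x$, $V_m$ and $V_u$ are $(\omega_x,b-\Delta)$, $(-\omega_x,-\omega_u)$ and $(\Delta-2b,\omega_u)$. So $V_m$ and $V_u$ are always transient. For $b>\Delta$ all $\delta_i$ are negative, and Theorem 4 gives the point $C_3$, with $\omega_{tot}=\omega_x\omega_u/(2b+2\omega_x-\omega_u)$. For $b\leq\Delta$ we have $\delta_1\geq0>\delta_2$ and all $A_i\neq0$. The vertices are then the only critical points, and only $V_x$ is saturated.

{\it Model IV.} The eigenvalues at $V_x$, $V_m$ and $V_u$ are $(\omega_x,-\Delta)$, $(-\omega_x,b-\omega_u)$ and $(\Delta-b,\omega_u-b)$. For $b>\Delta$, Theorem 4(iii) applies, with sinks $V_x$ and $V_u$. For $b\leq\Delta$ we have $[\ln(x/z)]'=\Delta-b+bx>0$. This excludes interior limits and limits with $x=0$, $z>0$. The point $V_m$ is transient, and the open edges $y=0$ and $z=0$ contain no critical points. Only $V_x$ remains.

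The limit of every solution is therefore
\begin{eqnarray}
&&\cdot\;\;\text{Model I}:\quad\;\; C_1\ \text{for}\ b<-\omega_x/2,\qquad V_m\ \text{for}\ b\geq-\omega_x/2,\nonumber\\
&&\cdot\;\;\text{Model II}:\quad\; C_2\ \text{for}\ b<\Delta,\qquad V_u\ \text{for}\ b\geq\Delta,\nonumber\\
&&\cdot\;\;\text{Model III}:\quad V_x\ \text{for}\ b\leq\Delta,\qquad C_3\ \text{for}\ b>\Delta,\nonumber\\
&&\cdot\;\;\text{Model IV}:\quad V_x\ \text{for}\ b\leq\Delta,\qquad V_x\ \text{or}\ V_u\ \text{for}\ b>\Delta.
\end{eqnarray}
The one exception is the stable manifold of the interior saddle in model IV with $b>\Delta$.

In particular, the coexistence points $C_1$, $C_2$ and $C_3$ are global attractors whenever they exist. The list also contains attractors that Ref.~\cite{CJ} classed as not stable: $V_m$ in model I, $C_2$ for $-\omega_x<b<\Delta$, and $V_u$ in models II and IV. The reason is that $x,y,z$ were perturbed independently there. Off the constraint surface, Eq.~(\ref{sys}) gives $(x+y+z-1)'=\omega_{tot}(x+y+z-1)$. One of the three eigenvalues is thus proportional to $\omega_{tot}$ and describes a violation of the Friedmann equation, so it has no bearing on stability. In the strongly coupled model IV, an open set of universes consequently ends in permanent deceleration, dominated by the unparticle.

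\section{Conclusions and discussions}

We have replaced the local analysis of particular three-component models by a global analysis of general couplings. If $\mathcal D\geq0$ and $\mathcal D\not\equiv0$, the density fractions always converge, and $\omega_{tot}$ tends to a limit $\omega_\infty$. Since $d(H^{-1})/dt=\frac32(1+\omega_{tot})$, the Universe eventually accelerates if $\omega_\infty<-1/3$ and reaches a singularity in finite time if $\omega_\infty<-1$. For a quadratic model with isolated critical points, coexistence from all positive initial densities needs only transient matter and unparticle eras, together with a decay of pure DE into both components.

The hypotheses are sharp in several respects. By Eq.~(\ref{Dp}) and Theorem 1(c), every power-law transfer that is superlinear in the receiving density produces a limit cycle when combined with a suitable quadratic coupling. That coupling may be strong, and we do not claim that the superlinear term oscillates on its own. Two transient eras cannot be reduced to one, by model IV. Nor can three components be increased to four. Mass-conserving bimolecular systems with four species can have limit cycles \cite{BH2}, and they can be written in the form (\ref{sys}) because a pairwise coupling cancels the gravitational term.

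The derivation of Eq.~(\ref{sys}) did not use the Friedmann equation. If $\rho$ in Eq.~(\ref{Gam}) is read as the total density of the three dark components, the theorems therefore remain valid in the presence of uncoupled baryons, radiation and negative curvature. All of these become negligible when $\omega_\infty<-1/3$. Couplings that keep the factor $\kappa H^{-1}$ in the presence of such matter lead to a system of higher dimension, which our results do not cover. We have also treated only the homogeneous background. The stability of inhomogeneous perturbations requires a covariant form of the couplings and a separate analysis.

\end{document}
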